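\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\deff}{{\mathcal D}_{\rm eff}}
\newcommand{\wout}{\langle\omega_{\rm out}\rangle}
\newcommand{\tlock}{\langle T_{lock}\rangle}
\newcommand{\Prob}{{\rm P}}

\begin{document}

\title{Weak-noise Theory of Noise-induced Phase Synchronization\\
and of Its Dependence on the Input Waveform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the weak-noise asymptotics, prefactor included, of the phase
diffusion coefficient and the frequency detuning of a slowly driven bistable
Langevin system in its locking region. Forward phase slips are produced where
the input crosses zero. Their rate is set by the slope of the crossing, not by
the root mean square amplitude. When the Kramers rate matches the input
frequency, the locking time is exponential in the amplitude-to-noise ratio for
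a square wave, but at most quadratic for a sinusoid. At the optimal noise the
ranking of the two waveforms is reversed. These results rest on a proof that
the two-state model gives the diffusion coefficient with an exponentially small
relative error, for continuous and discontinuous inputs.
\end{abstract}

\maketitle

A noisy system cannot stay locked to a periodic input forever. The difference
$\phi$ between the output and input phases makes occasional slips of $2\pi$,
and Phase Synchronization (PS) is measured by how slowly $\phi$ drifts and
diffuses \cite{piko}. In a self-sustained oscillator a slip is an activated
event, with a barrier proportional to the forcing amplitude. Locking times are
then exponentially long \cite{stra}.

In a bistable system with subthreshold input, noise also sustains the
oscillation. Frequency locking of this kind was found in
Ref.~\cite{shulgin}, the associated dip in phase diffusion in
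Ref.~\cite{neiman}, and a theory for dichotomous inputs was given in
Ref.~\cite{freund}. Barbay, Giacomelli, Lepri and Zavatta \cite{barbay} observed
the effect in a vertical-cavity laser and in simulations of a Langevin model.
They drew two conclusions for moderate amplitudes. First, the indicators of PS
are nearly the same for all waveforms with a given root mean square (RMS)
amplitude $A$. Second, the locking time at resonance grows exponentially with
$A/D$, where $D$ is the noise intensity.

Later work expressed the indicators of the two-state Markov model by
quadratures, for square \cite{casado1} and general
\cite{casado2,prager,talkner} inputs. Its use for the Langevin equation was
supported by a formal separation of time scales \cite{luczka} and by
simulations. Rigorous results on the Langevin equation concern typical paths
\cite{freidlin,gentz}, exponential rates of transition probabilities
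\cite{herrmann}, mean transition times \cite{berglund} and, most recently, the
deterministic limit of the switching \cite{landim}. They do not determine the
phase diffusion, which is due to the rare departures from that limit. Nor is
the two-state reduction automatic: it fails for the spectral power
amplification \cite{imkeller}.

In this work, we prove that the reduction holds for the phase diffusion
coefficient with a small \emph{relative} error, even where the coefficient is
exponentially small. We then evaluate both indicators throughout the locking
region. The resulting law replaces the RMS rule, and it shows for which inputs
the exponential growth of the locking time is true.

Our system is the model of Ref.~\cite{barbay},
\be
\dot x=-V'(x)+F(t)+\eta ,
\label{model}
\ee
where $\eta$ is $\sqrt{2D}$ times a standard white noise and $F$ has period
$T=2\pi/\Omega$. The potential is smooth and even, with $V''<0$ for $|x|<b$,
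$V''>0$ for $|x|>b$, and $V'\to\infty$ fast enough that
$\int^\infty dx/V'<\infty$. The input is subthreshold:
$|F|\le A_0<F_c=-V'(b)$, with $A_0$ fixed. For a frozen force $u$, the potential
$U=V-ux$ has two bottoms $x_\pm(u)$, both increasing in $u$, and a top $x_0(u)$.
The barrier $B(u)=U(x_0)-U(x_-)$ satisfies
\[
B'=x_--x_0<0,\qquad B''=\frac1{V''(x_-)}+\frac1{|V''(x_0)|}>0 .
\]
We put $a=-B'(0)$ and $\kappa=B''(0)$. For the potential $V=x^2(x^2-2)$ of
Ref.~\cite{barbay}, $B(0)=a=1$ and $\kappa=3/8$.

The escape rate is defined by the mean passage time from $x_-$ to $b$,
\be
\frac1{r(u)}=\frac1D\int_{x_-}^{b}\!dx\int_{-\infty}^{x}\!dx'\,
e^{[U(x)-U(x')]/D}.
\label{rate}
\ee
It increases with $u$ and obeys $r'/r\le C/D$. Laplace's method gives Kramers'
formula, uniformly in $|u|\le A_0$:
\be
r(u)=\frac{\sqrt{V''(x_-)|V''(x_0)|}}{2\pi}\,e^{-B(u)/D}\,[1+O(D)].
\label{kramers}
\ee
We write $r_0=r(0)$, and $r_\sigma(t)=r(-\sigma F(t))$ for the rate out of the
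well $\sigma=\pm$.

To define the output phase, let $\sigma(t)$ label the instantaneous bottom
$x_\pm(F(t))$ that the particle visited last, and let $N(t)$ count the switches
of $\sigma$. Then $\phi=\pi N-\Omega t$, and the two indicators are
\[
\wout=\lim_{t\to\infty}\frac{\pi\langle N(t)\rangle}{t},\qquad
\deff=\lim_{t\to\infty}\frac{{\rm Var}\,\phi(t)}{2t}.
\]
We compare them with those of the two-state chain with rates $r_\sigma(t)$. Let
$p_\sigma$ and $q_\sigma$ be the periodic solutions, each summing to one, of
its master equation and of the equation for the time-reversed input:
\be
\dot p_\sigma=r_{-\sigma}p_{-\sigma}-r_\sigma p_\sigma,\qquad
-\dot q_\sigma=r_{-\sigma}q_{-\sigma}-r_\sigma q_\sigma .
\label{master}
\ee
We shall need the three integrals
\be
(2n,\;v_1,\;v)=\int_0^T\!dt\sum_\sigma r_\sigma p_\sigma\,
(1,\;q_\sigma,\;q_\sigma^2).
\label{nv}
\ee

The first result is the reduction. Fix $\alpha>0$ and assume the following.
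(i)~A period consists of a bounded number of pieces, each longer than
$e^{\alpha/D}$, on which $F$ keeps its sign and is Lipschitz with
$|\dot F|\le e^{-\alpha/D}$. Steps between pieces are allowed, and $F$ may
depend on $D$. (ii)~$\int_0^T(r_++r_-)dt\ge1$. (iii)~$r_0T\le D^{-2}$. Then,
uniformly as $D\to0$,
\be
\begin{split}
\deff&=\frac{2\pi^2}{T}\,v\,[1+O(e^{-c/D})],\\
\wout&=\Omega\,[n+O(e^{-c/D}v_1)].
\end{split}
\label{reduction}
\ee
Here and below $c$ and $C$ are positive constants independent of $D$ and $T$.
For a fixed piecewise Lipschitz shape $F=f(t/T)$ with finitely many sign
changes, (i) follows from (ii), which makes $T$ exponentially large.

The second result is the law of the locking region. Let the fixed shape $f$
have one positive and one negative lobe per period. On each lobe, $|f|$ is
$C^1$ up to finitely many corners, positive in the interior, and first
nondecreasing, then nonincreasing. Each of the four lobe ends is either
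\emph{sharp}, with a nonzero limit of $F$, or \emph{sloped}, with $F\to0$ and a
one-sided slope $s=|\dot F|>0$. A sinusoid and a triangular wave have four
sloped ends, a sawtooth ramp has two, and a square wave has none. Put
\be
I_j=\int_{{\rm lobe}\;j}\! r(|F|)\,dt,\quad E=e^{-I_1}+e^{-I_2},\quad
\epsilon=\frac{r_0D}{a\,s}.
\label{defs}
\ee
The locking region is the limit $D\to0$ with $I_1,I_2\to\infty$ and
$r_0TD\to0$. Suppose that some end is sloped, or that the input is a square
wave $F=\pm A$. Then, in this region,
\be
\deff\simeq\frac{2\pi^2}{T}(J+E),\quad
\frac{\wout}{\Omega}=1+J-E+o(J+E),
\label{law}
\ee
where $\simeq$ means that the ratio tends to one. In the first case
\be
J\simeq\sum_{\rm sloped\;ends}\epsilon^2\int_0^{\ln(1/\epsilon)}
e^{-\kappa DX^2/a^2}\,dX ,
\label{slope}
\ee
and for the square wave $J\simeq r(-A)\,T$.

The term $E$ describes lobes in which the particle fails to switch, so that a
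cycle is lost. The term $J$ describes cycles gained through an extra pair of
switches. A square wave keeps one of the two barriers high at all times. A
sloped input passes through $F=0$, where neither barrier is raised, and the
extra pairs are produced around that time. Wherever $E\ll J$, two sloped inputs
with the same crossing slopes therefore have asymptotically the same $\deff$
and the same detuning, whatever their heights, shapes or RMS values. The
integral in (\ref{slope}) crosses over from $\ln(1/\epsilon)$ to the constant
$a\sqrt{\pi/4\kappa D}$ as $\ln(1/\epsilon)$ passes $D^{-1/2}$.

To see what this means for the locking time, take the amplitude-independent
resonance condition $\pi r_0=\Omega$, i.e., $r_0T=2$. There $E$ is doubly
exponentially small. The sinusoid (SIN), triangle (TRI) and ramp (SAW) of RMS
amplitude $A$ have $sT/A=2\sqrt2\pi$, $4\sqrt3$ and $2\sqrt3$, respectively.
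Equations (\ref{law}) and (\ref{slope}) give
\be
T\deff\simeq g\left(\frac{D}{aA}\right)^2\ln\frac{aA}{D},\qquad
g=4,\;\frac{2\pi^2}3,\;\frac{4\pi^2}3 .
\label{algebraic}
\ee
For the square wave (SQR) they give instead
\be
T\deff\simeq4\pi^2\,r(-A)/r_0\sim e^{-[B(-A)-B(0)]/D}.
\label{square}
\ee
The locking time of Ref.~\cite{barbay} solves
$\langle\dot\phi\rangle^2\tlock^2+2\deff\tlock=\pi^2$. Since
$|\langle\dot\phi\rangle|\le C\deff$ by (\ref{law}), it is of order $1/\deff$.
Thus it is exponential in $A/D$ for SQR, the case for which the two-level
argument of Ref.~\cite{barbay} was made. For the other three waveforms it grows
only as $(A/D)^2/\ln(A/D)$.

We now prove (\ref{reduction}). Decrease $\alpha$ if necessary so that
$r(A_0)\le e^{-\alpha/D}$, and set $\ell=e^{\alpha/4D}$ and $L=D^{-3}$. The
symbol $\delta$ stands for any bound of the form $Ce^{-c/D}$. A quantity is
\emph{negligible} if it is $O(e^{-c/D^2})$. All rates exceed $e^{-C/D}$, and
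$T\le e^{C/D}$, so negligible terms can be absorbed in relative errors
$\delta$. We use the standard comparison theorem, Girsanov's theorem and
Green's function for scalar diffusions \cite{ks}. The comparison with frozen
potentials follows Refs.~\cite{herrmann,landim}, where it was used to leading
exponential order.

Consider first the chain. The variable $N(t)-q_{\sigma(t)}(t)$ jumps by
$2q_\sigma$ at a switch out of $\sigma$. By (\ref{master}) its mean drift is
$r_+q_++r_-q_-$ in both states. Subtracting this deterministic drift leaves a
martingale. In the periodic regime its increments $\xi_j$ over successive
periods are centered and orthogonal, with
\be
\langle\xi_j^2\rangle=4v,\qquad \langle|\xi_j|\rangle\le4v_1 ,
\label{mart}
\ee
and the mean number of switches per period is $2n$. Hence
$2\pi^2v/T$ is the coefficient known from
Refs.~\cite{casado2,prager}, written with a positive integrand.

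Positivity gives a lower bound. Suppose that on $[t-\tau,t]$ both rates vary by
a bounded factor and $r_\pm\tau\le C$. Then $p_\sigma(t)\ge c\tau r_{-\sigma}$
by (\ref{master}). Since $q_+^2+q_-^2\ge1/2$,
\be
\sum_\sigma r_\sigma p_\sigma q_\sigma^2\ge c\,\tau\,r_+r_- .
\label{lower}
\ee
By (i) we may take $\tau=\ell^2$, except on the first stretch of that length in
each piece, where the rates are comparable to those on the next stretch. So
$v\ge e^{-C/D}$, and
\be
\mu\equiv\ell\int_0^Tr_+r_-\,dt\le\delta\,v,\qquad \mu\le\delta .
\label{mu}
\ee
The last bound uses (iii) and $\min(r_+,r_-)\le r_0$.

Next we estimate passage times for a frozen force. Let
$-b\le x_*\le x_++D$. From any starting point, the mean exit time from
$(x_--D,x_*)$ is at most
\[
\frac1D\int\! dx\,e^{-U(x)/D}
\min\Big\{\int_{x_--D}^{x}\!e^{U/D},\;\int_x^{x_*}\!e^{U/D}\Big\}\le\frac CD ,
\]
because $U\le U(x)+CD^2$ on one of the two inner ranges. The mean time to reach
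$x_-+D$ from the left is also at most $C/D$. Indeed, it is given by
(\ref{rate}) with other outer limits. The inner integral is bounded there, and
by convexity it is at most $D/|U'(x)|$ for $x<x_-$.

Start now at $x_-$. Let $\tau_*$ be the passage time to $x_*$, and
${\mathcal T}$ its mean. Stop the path at the time $\vartheta$ when it first
reaches $x_*$, or first visits $x_-$ after time $t$, whichever is earlier. If
$\pi_t=\Prob(\vartheta=\tau_*)$, the strong Markov property gives
${\mathcal T}=\langle\vartheta\rangle+(1-\pi_t){\mathcal T}$. By the preceding
bounds, $t(1-\pi_t)\le\langle\vartheta\rangle\le t+L$, and
$\Prob(\vartheta>t+L)$ is negligible. Therefore
\be
\Prob(\tau_*\le t)\le\frac{t+L}{\mathcal T},\qquad
\Prob(\tau_*\le t+L)\ge\frac{t}{{\mathcal T}+t},
\label{renewal}
\ee
the second inequality up to a negligible term. The integral for
${\mathcal T}$ shows that ${\mathcal T}\ge e^{c/D}$ if $x_*=-b$. It also shows
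that ${\mathcal T}r(u)=1+O(\delta)$ if $b\le x_*\le x_++D$, since the range
beyond $b$ contributes at most $e^{(B-c)/D}$.

Three facts follow for Eq.~(\ref{model}), together with their mirror images.

(a) In a step-free window of length $L$, the particle visits a bottom except
with negligible probability, wherever it starts. Indeed, during a time $C/D$
the bottoms move by less than $D$. By Girsanov's theorem, the law of the path
is within $\delta$ of the frozen one in total variation. The bounds on mean
times then force a visit with probability at least $1/2$, and the window
contains $c/D^2$ such trials.

(b) If the particle is at the left bottom and $F\le u$ during the next time
$t$, it switches with probability at most $(t+L)\,r(u)$. To see this, bound the
path from above by the frozen one started at $x_-(u)$, and use (\ref{renewal})
with $x_*=b$. Steps are allowed here.

(c) If that window is step-free and $\ell/2\le t\le2\ell$, the probability is
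at least $(1-\delta)\,t\,r(u)$, where now $u=\min F$ on the window. Bound the
path from below by the frozen one, and use (\ref{renewal}) with
$x_*=x_+(u)+D$.

We use these facts to sample the path only when it sits at a bottom. Cut the
pieces, periodically, into cells $[t_k,t_{k+1})$ with lengths between $\ell$
and $2\ell$. If $F$ has a step at $t_k$, call \emph{early} the bottom whose
escape rate goes up there. Let $S_k$ be the first visit to an early bottom
after $t_k-L$, or to either bottom after $t_k$, cut off at $t_k+L$. By (a) the
cutoff acts with negligible probability. Put $\sigma_k=\sigma(S_k)$,
$N_k=N(S_{k+1})-N(S_k)$ and $\rho_k=\int_{t_k}^{t_{k+1}}r_{\sigma_k}dt$. Given
the past up to an uncut $S_k$,
\be
\begin{split}
&\Prob(N_k\ge1)=\rho_k[1+O(\delta)],\quad
\Prob(N_k\ge2)\le C\ell^2\Gamma_k,\\
&\Prob(N_k\ge j+1)\le\delta\,\Prob(N_k\ge j)\quad (j\ge1),
\end{split}
\label{cell}
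\ee
where $\Gamma_k$ is the supremum of $r_+r_-$ on $[t_k-L,t_{k+1})$.

For the lower bound on $\Prob(N_k\ge1)$, wait for a visit to a bottom in
$[t_k,t_k+L]$ and, if no switch has occurred, apply (c) up to $t_{k+1}-L$. For
the upper bound, note that $[S_k,S_{k+1}]$ overhangs the cell by at most $L$ on
each side, and that neither overhang raises the relevant rate. In fact,
$S_k<t_k$ only if the rate out of $\sigma_k$ was lower before $t_k$. If the
rate out of a well goes up at $t_{k+1}$, then by (a) a particle in that well is
stopped before $t_{k+1}$. Thus (b) applies with the force of the cell, up to an
error $\delta$. Two successive switches go in opposite directions, and we apply
(b) to each. Both are bounded with the force of the cell, unless the first
precedes a step at $t_k$. In that case both are bounded with the force before
the step. This gives the second estimate. The third is (b) with $u=A_0$, and it
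holds even if $S_k$ is cut off.

The chain obeys (\ref{cell}) as well, with $S_k=t_k$. For either process write
$N_k=N_k'+2M_k$, where $N'_k\in\{0,1\}$ indicates a flip of $\sigma_k$. Let $M$
be the sum of $M_k$ over a period. Since $\sum_k\ell^2\Gamma_k\le C\mu$,
Eqs.~(\ref{cell}) and (\ref{mu}) give
\be
\langle M\rangle+\langle M^2\rangle\le C(\mu+\mu^2)\le\delta\,v .
\label{doubles}
\ee

The diffusion also forgets its past in a few periods. Run two independent
copies from arbitrary states. While their labels $\sigma_k$ differ, exactly one
flips in a cell with probability $[1+O(\delta)]\int_{\rm cell}(r_++r_-)dt$. By
(ii), they agree at some $k$ within a period with probability at least $1/2$.
Say both are then on the left. Compare them with the frozen force $A_0$ and use
(\ref{renewal}) with $x_*=-b$. Except with probability $\delta$, both stay in
the convex region $x<-b$ until $t_k+2L$. There the drift cannot increase their
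distance, whose mean at $t_k+L$ is bounded because $V$ is confining. So they
meet no later than a Brownian motion of variance $4Dt$ covers that distance. As
$DL\to\infty$, this happens by $t_k+2L$ with probability tending to one.

The laws of $(x,\sigma)$ therefore contract in total variation by a fixed
factor every two periods. The periodic regime is unique and uniformly mixing.
Ibragimov's inequality \cite{ibra} bounds a covariance by twice the product of
the $L^2$ norms times the square root of the mixing coefficient. For any
functional $\zeta_0$ of the path on $[-L,T+L]$ and its shifts $\zeta_j$ by $j$
periods, it gives
\be
|{\rm Cov}(\zeta_0,\zeta_j)|\le Ce^{-cj}\langle\zeta_0^2\rangle .
\label{mixing}
\ee

We can now compare the two processes. Let $P$ be the law of the sequence
$(\sigma_k)$ over the periods $-m,\dots,m$, with $m=\lceil D^{-2}\rceil$. After
a cutoff, if there is one, let the sequence continue as the chain does; this
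changes $P$ negligibly. Let $Q$ be the law for the chain with the same initial
distribution. By (\ref{cell}), both sequences flip with conditional probability
$\rho_k[1+O(\delta)]$. Hence every sequence, and every initial segment of one,
satisfies
\be
|\ln(P/Q)|\le\delta\Lambda,\qquad \Lambda=\sum_k(N_k'+\rho_k).
\label{ratio}
\ee
In the chain, switches against the force have rate at most $r_0$. By (iii),
their number is dominated by a Poisson variable of mean $CD^{-4}$. The total
number of switches is at most twice this plus the number of pieces. Moreover,
$\prod_k2^{-N_k'}e^{\rho_k/4}$ is a supermartingale. It follows that
$Q(\Lambda>D^{-5})$ is negligible. So is $P(\Lambda>D^{-5})$, by (\ref{ratio})
applied to the segments on which $\Lambda$ first exceeds $D^{-5}$. Any function
$G$ of the sequence with $|G|\le e^{C/D}$ thus obeys
\be
|\langle G\rangle_P-\langle G\rangle_Q|\le\delta\,\langle|G|\rangle_Q
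\label{transfer}
\ee
up to a negligible term. On the periods $0,\dots,m$ we may take the chain in
its periodic regime, at the negligible cost $e^{-m}$.

Let $\xi_j'$ be the number of flips in period $j$, minus $2n$, minus the change
of $q_{\sigma_k}(t_k)$ over that period. For the chain, $\xi_j'=\xi_j-2M$. For
the diffusion, put $\zeta_j=\xi_j'+2M$, with $M$ taken over period $j$. Apply
(\ref{transfer}) to $\xi_0'$ and to $\xi_0'\xi_j'$. With (\ref{mart}),
(\ref{doubles}) and the Cauchy--Schwarz inequality, we obtain
\[
\begin{split}
&|\langle\zeta_0\rangle|\le\delta\min(v_1,\sqrt v),\qquad
\langle\zeta_0^2\rangle=4v[1+O(\delta)],\\
&|\langle\zeta_0\zeta_j\rangle|\le\delta\,v\qquad(1\le j\le m).
\end{split}
\]
For $j>m$ we use (\ref{mixing}). The sum of all covariances is then
$4v[1+O(\delta)]$. The partial sums of $\zeta_j$ differ from $N(t)-2nt/T$ by a
term whose mean square stays bounded as $t\to\infty$. This proves
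(\ref{reduction}).

It remains to evaluate (\ref{nv}) in the locking region. Within a lobe, let
$y(t)$ be the integral of $r(|F|)$ from the start of the lobe to $t$, and
$z(t)=I_j-y(t)$. Define
\be
J=\int_0^Tr(-|F|)\,(1-e^{-y})(1-e^{-z})\,dt ,
\label{J}
\ee
as well as $W=\int_0^Tr(-|F|)dt$ and $w=W+E$. We claim that, as $w\to0$,
\be
\begin{split}
&v=J+E+O(w^2),\qquad n=1+J-E+O(w^2),\\
&v_1\le3J+I_1e^{-I_1}+I_2e^{-I_2}+O(w^2).
\end{split}
\label{claim}
\ee
Take the positive lobe $[0,\theta]$, where $dy=r_-dt$, and let $J_1$ be its
share of $J$. Variation of constants in (\ref{master}) gives
\be
\begin{split}
p_-(t)&=p_-(0)e^{-y}+\int_0^t\!dt'\,r_+p_+\,e^{y(t')-y(t)},\\
q_-(t)&=q_-(\theta)e^{-z}+\int_t^\theta\!dt'\,r_+q_+\,e^{y(t)-y(t')}.
\end{split}
\label{duhamel}
\ee
The same formulas on the other lobe show that $p_+(0)\le w$ and
$q_+(\theta)\le w$. Hence $p_+=1-e^{-y}+O(w)$ and $q_-=e^{-z}+e_q$, where
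$|e_q|\le2w$ and $\int|e_q|dy\le2w$.

For the mean, use $r_-p_-=r_+p_+-\dot p_-$ on this lobe and its mirror image on
the other. Then $n-1$ is the sum of two terms, of which the first is
\[
\int_0^\theta\! r_+p_+dt-p_-(\theta)
=\int_0^\theta\! r_+p_+(1-e^{-z})dt-p_-(0)e^{-I_1}.
\]
This equals $J_1-e^{-I_1}+O(w^2)$.

For the variance, insert the first line of (\ref{duhamel}) into
$\int p_-q_-^2dy$. The lobe contributes to $v$ the amount
\[
p_-(0)K(0)+\int_0^\theta r_+p_+\,(q_+^2+K)\,dt ,
\]
where $K(t)=\int_{t}^{\theta}e^{y(t)-y(t')}q_-^2(t')\,dy(t')$. Now
$K=e^{-z}(1-e^{-z})+O(w)$, so $q_+^2+K=1-e^{-z}+O(w)$. At the start of the
lobe,
\[
K(0)=e^{-I_1}-e^{-2I_1}+2e^{-I_1}\!\!\int\! e_q\,dy+\int\! e^{-y}e_q^2\,dy ,
\]
which is $e^{-I_1}+O(w^2)$. The contribution is therefore
$J_1+e^{-I_1}+O(w^2)$.

For $v_1$ the same decomposition holds with first powers of $q_\pm$. The kernel
is then $K=ze^{-z}+O(w)$, and the second line of (\ref{duhamel}) gives
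$K(0)\le I_1e^{-I_1}+\int r_+q_+\,ye^{-y}dt$. Since $ye^{-y}\le1-e^{-y}$, and
likewise for $z$, each of the three integrals involving $r_+$ is at most
$J_1+O(w^2)$. This proves (\ref{claim}).

For the square wave, (\ref{J}) gives $J\simeq W=r(-A)T\to0$ at once. Suppose
instead that some end is sloped, and put $u=|F(t)|$. Then $W\le Cr_0TD$, and
every $\epsilon$ is of order $r_0TD$. On a rising flank $y\le Tr(u)$, and on a
falling flank $z\le Tr(u)$. Since $B''>0$, the integrand of (\ref{J}) is at most
\[
T\,r(u)\,r(-u)\le CTr_0^2\,e^{-cu^2/D}.
\]
The times with $u\ge D^{2/5}$ thus contribute $o(\epsilon^2)$. The remaining
times lie next to the sloped ends.

Take a sloped end at the start of a lobe; the other case follows by exchanging
$y$ and $z$. Put $X=au/D$ and $\lambda=\kappa D/a^2$. For $u<D^{2/5}$ we have
$u^3/D\to0$ and $\lambda X\to0$. Hence, uniformly,
\[
\begin{split}
&r(\pm u)\,dt\simeq\epsilon\,e^{\pm X-\lambda X^2/2}dX,\\
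&y\simeq\epsilon\,(e^X-1)\,e^{-\lambda X^2/2}.
\end{split}
\]
Also $z\simeq I_j\to\infty$, because $y\le Tr(D^{2/5})\ll I_j$. The end
therefore contributes
\[
\epsilon\int_0^{aD^{-3/5}}e^{-X-\lambda X^2/2}\,(1-e^{-y})\,dX
\]
up to a factor $1+o(1)$. Let $X_s=\ln(1/\epsilon)$ and
$\Theta=\int_0^{X_s}e^{-\lambda X^2}dX$, which tends to infinity. Bounding
$1-e^{-y}$ by $y$ below $X_s$ and by $1$ above it gives the upper bound
$\epsilon^2(\Theta+1)[1+o(1)]$. For the lower bound fix $R>0$ and keep only
$R\le X\le X_s-R$. There $y\le e^{-R}[1+o(1)]$, and the full integrand is at
least $\epsilon^2e^{-\lambda X^2}[(1-e^{-R})^2-o(1)]$. The omitted ranges
reduce $\Theta$ by at most $2R+o(1)$, since $aD^{-3/5}\gg\lambda^{-1/2}$.
Letting $R\to\infty$ after $D\to0$ proves (\ref{slope}).

In both cases $W^2=o(J)$ and $w\to0$, so $w^2=o(J+E)$. Furthermore,
$Ie^{-I}\le D^{-2}e^{-I}$ up to a negligible term, so $\delta v_1=o(J+E)$.
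Equations (\ref{reduction}) and (\ref{claim}) now give (\ref{law}).

We finally ask which waveform synchronizes best. At $\pi r_0=\Omega$ no fixed
continuous shape, single-humped or not, can match the square wave. Indeed, take
any shape covered by (\ref{reduction}) that passes continuously through zero,
and apply (\ref{lower}) there with $\tau=cDT$. This gives $T\deff\ge cD^2$, to
be compared with (\ref{square}).

The answer changes if the noise is tuned separately for each waveform. Return
to the inputs of (\ref{law}), let $T\to\infty$, and vary $D$ in the range
$I_{1,2}\ge\ln(1/D)$, $r_0T\le2$. Let $\hat A$ be the height of the lower lobe.
Then
\[
D\ln\min(I_1,I_2)=D\ln T-B(\hat A)+o(1),
\]
so $D\ln T$ sweeps the interval $[B(\hat A),B(0)]$ up to $o(1)$. At any fixed
interior point, $E$ is smaller than every power of $T$. Throughout the interval,
$J=(r_0T)^2T^{o(1)}$ for sloped inputs and $J\simeq r(-A)T$ for SQR. The
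minimum is therefore approached at the lower edge, and
\be
\begin{split}
&\min_D\,T\deff=T^{-\gamma+o(1)},\\
&\gamma_{\rm sloped}=\frac{2B(0)}{B(\hat A)}-2,\qquad
\gamma_{\rm SQR}=\frac{B(-A)}{B(A)}-1 .
\end{split}
\label{gamma}
\ee
The same exponent holds at any noise level in this range where $\wout=\Omega$
exactly, since $J\simeq E$ forces $D\ln T\to B(\hat A)$. The locking time is
thus exponential in $1/D$ for all these waveforms at the bottom of the dip, but
it is governed by the peak amplitude.

At equal peak amplitude the square wave has the larger exponent, by convexity
of $B$. At equal RMS amplitude, the peaks of SQR, SIN and SAW (or TRI) are $A$,
$\sqrt2A$ and $\sqrt3A$. Both exponents in (\ref{gamma}) behave as
$2a\hat A/B(0)$ at small amplitude, so that
\be
\gamma_{\rm SQR}<\gamma_{\rm SIN}<\gamma_{\rm SAW}.
\label{order}
\ee
For $V=x^2(x^2-2)$ this ordering holds at all amplitudes for which the inputs
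compared are subthreshold. The second inequality follows from $B'<0$. The first
is equivalent to
\[
\tfrac12[B(A)+B(-A)]<B(A)/B(\sqrt2A).
\]
Put $h=A/F_c<1/\sqrt2$. Convexity and $B(F_c)=0$ show that the right side is at
least $1+(\sqrt2-1)h$. The three critical values of $U$ sum to $-2$, and
$U(x_0)=2x_0^2-3x_0^4$. With $h^2=\frac{27}4x_0^2(1-x_0^2)^2$, the left side is
\[
1+3x_0^2-\tfrac92x_0^4=1+\tfrac12h^2-\tfrac38x_0^2(1-3x_0^2)^2 .
\]
It is the smaller of the two, because $h/2<\sqrt2-1$.

In conclusion, we obtained the sharp weak-noise form of both indicators of
noise-induced PS for the Langevin equation itself. For sloped inputs, the
crossing slopes fix the phase diffusion inside the locking region, and the peak
amplitude fixes the depth of its dip. Inputs of equal RMS amplitude can differ
by exponentially large factors, in either direction. These results are
asymptotic in $A/D$, so they do not conflict with the approximate collapse
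measured at moderate amplitudes \cite{barbay}; we have not estimated
numerically where they set in. They also refer to switches counted from bottom
to bottom, since thresholds near the barrier top would add recrossings. A
direct experimental test would be to vary the edge time of a trapezoidal input
at fixed height, period and noise. Where the edges dominate the slips,
Eq.~(\ref{slope}) predicts that $\deff$ grows as the square of the edge time,
up to a logarithm.

\end{document}
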